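\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corintro}[theoremintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ZZrng}{\mathbb{Z}[\mathbf{x}]}
\newcommand{\hh}{\operatorname{ht}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}

\title{A Positivstellensatz with Polynomial Degrees and Polynomial Heights\\ for Finite Semialgebraic Sets}
\author{Claude}
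\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider integer Sums-of-Squares certificates of nonnegativity on a finite semialgebraic set, given by a radical zero-dimensional ideal and $r$ inequalities. For data of degree $d$ and height $\tau$ in $n$ variables, the classical Positivstellens\"atze may require coefficients with about $d^n\tau$ bits.

First, we show that this exponential growth disappears when a multiplier is allowed. For arbitrary generators of the ideal, there is a representation with a square multiplier, four further squares and one square per inequality, in degree $\cO((n+r)d)$. Its height is polynomial in $n$, $r$, $\tau$ and the logarithms of $d$ and of the number of equations.

Second, when there are no solutions at infinity, we obtain a multiplier whose strict positivity on $\RR^n$ is proved by a congruence modulo a small prime. For a fixed number of variables and constraints, the whole certificate has $\cO(d^n(\tau+\log d))$ bits, which is essentially the size of the dense input, and it can be checked in quasi-linear time.

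Finally, we show that polynomial heights are impossible for non-radical ideals. As an application, every nonnegative integer form has a representation of polynomial degree and height modulo critical point equations.
\end{abstract}

\tableofcontents

\section{Introduction}

A Positivstellensatz turns an inequality between polynomials into an identity involving Sums of Squares (SoS). When the identity has integer coefficients, it is a proof that can be checked in exact arithmetic, and its length depends on two quantities: the degree and the bitsize of the coefficients.

The second quantity is delicate even on finite sets. The solutions of a system of degree $d$ and height $\tau$ in $n$ variables can violate an inequality by as little as $2^{-\tau d^n}$, and an identity of Krivine--Stengle or Putinar type has to make up for this with huge coefficients. O'Donnell \cite{OD} drew attention to this phenomenon. Baldi, Krick and Mourrain \cite{BKM} proved that, for radical zero-dimensional ideals, there are denominator-free representations with heights $\widetilde\cO(d^{3n})\,\tau$ times the degree of a basis of the quotient algebra. The exponent $3n$ leaves room for improvement, but no bound for such representations can go below the order $d^n\tau$ (see Example~\ref{ex:classical}).

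We show that this barrier comes from the shape of the classical identities. With a suitable multiplier, the B\'ezout number $d^n$ drops out of the height bound.

\paragraph{The zero-dimensional setting.}
Let $d\ge2$, $\tau\ge 1$, and let
\begin{equation}\label{eq:data}
f,\ g_1,\dots,g_r,\ h_1,\dots,h_s\ \in\ \ZZrng:=\ZZ[x_1,\dots,x_n]
\end{equation}
have degree at most $d$ and \emph{height} at most $\tau$, that is, coefficients bounded by $2^\tau$ in absolute value. Logarithms are in base $2$, constants in $\cO(\cdot)$ are absolute unless we say otherwise, and we set
\[
\lambda:=\tau+n\log d+\log s .
\]
A complex solution of $h_1=\dots=h_s=0$ is \emph{simple} if the Jacobian matrix has rank $n$ at it. Let $V$ be the set of simple solutions, which has at most $d^n$ elements, and let
\[
S:=\{\,\xi\in V\cap\RR^n\colon g_1(\xi)\ge0,\dots,g_r(\xi)\ge0\,\}.
\]
The main case is that of a radical zero-dimensional ideal $I=(h_1,\dots,h_s)$. Then all solutions are simple, and $S$ is the basic closed semialgebraic set defined by the $g_i$ and the $h_j$. We address two problems.
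\begin{enumerate}
\item If $f\ge0$ on $S$, does it have an SoS representation in which the degrees and the heights are both polynomial in $n$?
\item Can a complete proof of this inequality be as short as the input \eqref{eq:data}?
\end{enumerate}

Our first theorem answers Problem 1.

\begin{theoremintro}[See Section~\ref{subs:general}]\label{thm:A}
Set $e:=12(n+r+1)d$. Then $f\ge0$ on $S$ if and only if there exist
\begin{itemize}
\item $q,b_1,\dots,b_4,c_1,\dots,c_r\in\ZZrng$ of degree at most $e$, where $q$ has no zero in $V$,
\item $p_1,\dots,p_s\in\ZZrng$ of degree at most $2e$,
\end{itemize}
all of height $\cO((n+r)\lambda)$, such that
\begin{equation}\label{eq:A}
q^2f=b_1^2+b_2^2+b_3^2+b_4^2+\sum_{i=1}^rc_i^2\,g_i+\sum_{j=1}^sp_j\,h_j .
\end{equation}
\end{theoremintro}

No assumption is made on the generators $h_j$. In particular, there may be components of positive dimension at infinity, and the points of $S$ may have coordinates with exponentially many digits.

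Identity \eqref{eq:A} proves that $f\ge0$ on $S$ once one knows that $q$ does not vanish on $V$. A classical way to make this evident is to use a multiplier of the form $1+{}$SoS, but this brings the exponential heights back. We use a congruence instead. Suppose that $Q_0,\dots,Q_n\in\ZZrng$ have degree at most $k$ and satisfy, for some prime $\ell$,
\begin{equation}\label{eq:cong}
Q_0\equiv1,\quad Q_1\equiv x_1^k,\quad\dots,\quad Q_n\equiv x_n^k\pmod \ell .
\end{equation}
Then they have no common complex zero, so that $Q_0^2+\dots+Q_n^2>0$ on $\RR^n$ (Lemma~\ref{lem:cong}). This sum may nevertheless take doubly exponentially small values, and this is what keeps the coefficients short.

\begin{theoremintro}[See Theorem~\ref{thm:proj}]\label{thm:B}
Assume that $I$ is radical and zero-dimensional, and that the leading forms of the $h_j$ have no common zero in $\CC^n\setminus\{0\}$. Set $k:=13(n+r+1)d$. Then $f\ge0$ on $S$ if and only if there is an identity in $\ZZrng$
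\begin{equation}\label{eq:B}
\Big(\sum_{i=0}^nQ_i^2\Big)f=\Big(\sum_{i=0}^na_i^2\Big)\Big(\sum_{i=1}^4b_i^2+\sum_{i=1}^rc_i^2\,g_i\Big)+\sum_{j=1}^sp_j\,h_j
\end{equation}
in which the $Q_i$ have degree at most $k$ and satisfy \eqref{eq:cong}, all terms have degree at most $2k+d$, and $\log\ell$ and all heights are $\cO((n+r)\lambda)$.
\end{theoremintro}

The hypothesis at infinity holds whenever the $h_j$ form a graded basis of $I$, which is the setting of the degree bounds in \cite{BKM}. Taking $f=-1$ certifies that $S$ is empty. Strict positivity of $f$ on $S$ is certified by the emptiness of $S\cap\{-f\ge0\}$.

Theorem~\ref{thm:B} answers Problem 2. For fixed $n,r,s$, the certificate consists of boundedly many polynomials with $\cO(d^n)$ coefficients each. Its total size is therefore
\[
\cO\big(d^n(\tau+\log d)\big)\ \text{ bits},
\]
while the dense encoding of \eqref{eq:data} takes $\Theta(d^n\tau)$ bits. Checking \eqref{eq:cong} and \eqref{eq:B} requires boundedly many polynomial products, hence deterministic quasi-linear time by Kronecker substitution \cite{vzGG}. The primality of $\ell\ge2$ need not be checked, since \eqref{eq:cong} passes to its prime factors.

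\subsection{Related works}

\paragraph{Representations on finite sets.}
Real denominator-free representations modulo radical zero-dimensional ideals were constructed by Parrilo \cite{Par}. Rational ones were obtained by Krick, Mourrain and Szanto \cite{KMS} in one variable, and in \cite{BKM} in general. The representations of \cite{BKM} use up to $d^n$ squares per constraint. Compared with them, Theorems~\ref{thm:A} and~\ref{thm:B} have a multiplier and bounds that grow linearly with $r$. In exchange, the heights and the number of squares drop from exponential to polynomial in $n$.

Multipliers on finite sets were studied over $\RR$ by Blekherman, Gouveia and Pfeiffer \cite{BGP}, with the aim of lowering degrees. Their lower bound for a quadratic polynomial on $\{0,1\}^n$ shows that the degree in \eqref{eq:A} must grow linearly with $n$.

\paragraph{Heights of certificates.}
Exponential lower bounds for the bitsize of SoS proofs appear in \cite{OD,RW}. The B\'ezout number also governs the heights in the arithmetic Nullstellensatz \cite{KPS}. For general semialgebraic sets, elementary recursive bounds are proved in \cite{LPR}. In one variable, Bender, Di Dio and Tsigaridas \cite{BDT} compute weighted SoS decompositions of positive polynomials with total size $\widetilde\cO(d^2\tau)$. Unlike the results of \cite{BKM,BDT}, ours concern only the existence and the verification of certificates: we do not give a fast algorithm to find them.

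\paragraph{Small zeros of quadratic forms.}
Our source of small coefficients is Cassels' theorem that an isotropic quadratic form has a small zero \cite{Cas}, extended to number fields by Raghavan \cite{Rag} and Vaaler \cite{Vaa}. Our fields can have degree $d^n$, so the dependence on the field is essential. We repeat Cassels' descent in Lemma~\ref{lem:four} in order to display it, and claim no novelty for that lemma.

\subsection{Application to global nonnegativity}

Nonnegativity on the whole space can be tested at critical points, following Nie, Demmel and Sturmfels \cite{NDS}. Magron, Safey El Din and Vu \cite{MSV} bounded the heights of the resulting rational representations by $d^{\cO(n)}\tau$, when the gradient ideal is radical and zero-dimensional and the infimum is attained. We obtain polynomial heights for all nonnegative forms.

\begin{corintro}[See Section~\ref{subs:forms}]\label{cor:C}
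Let $F\in\ZZ[x_0,\dots,x_n]$ be a form of even degree $d$ and height at most $\tau$. There is a symmetric, strictly diagonally dominant integer matrix $\Theta$, with positive diagonal and height $\cO(n\log d)$, such that the forms $m_{ij}:=(\Theta x)_i\,\partial_jF-(\Theta x)_j\,\partial_iF$ have the following properties.
\begin{enumerate}
\item $F$ is nonnegative if and only if
\[
q^2F=b_1^2+b_2^2+b_3^2+b_4^2+\sum_{i<j}p_{ij}\,m_{ij},
\]
where $q$ vanishes at no common zero of the $m_{ij}$ in $\PP^n(\CC)$ with $\nabla F\neq0$.
\item If $F$ is nonsingular, then it is positive definite if and only if
\[
\Big(\sum_{i=0}^na_i^2\Big)\Big(c^2F-\sum_{i=1}^4b_i^2\Big)=\sum_{i=0}^nQ_i^2+\sum_{i<j}p_{ij}\,m_{ij},
\]
where the $Q_i$ have a common degree $k$ and $Q_i\equiv x_i^k$ modulo a prime $\ell$.
\end{enumerate}
In both cases all polynomials can be taken to be integer forms of degree $\cO(nd)$, with $\log\ell$ and all heights in $\cO(n\tau+n^2\log d)$.
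\end{corintro}

The second identity is a complete certificate, of quasi-linear size for fixed $n$. The first one leaves a condition on $q$ to be checked over $\CC$. Both hold modulo the $m_{ij}$, so they do not give degree bounds in Hilbert's 17th problem.

\subsection{Proof strategy and structure of the manuscript}

We compute neither normal forms nor Gram matrices. We solve \eqref{eq:A} in the number field $\QQ(\xi)$ of each $\xi\in V$, and then lift the solutions to polynomials. The Weil height $\hh(\xi)$ may be exponential in $n$. However, a polynomial of degree $k$ with small coefficients can take values of height $k\hh(\xi)$ at $\xi$. So every estimate that is linear in $\hh(\xi)$ can be paid for with degree, at no cost in the coefficients.

Section~\ref{sec:interp} proves the lifting statement, and bounds the discriminant of $\QQ(\xi)$ in terms of $\hh(\xi)$. Section~\ref{sec:field} constructs small representations in a number field. Section~\ref{sec:main} combines the two. Section~\ref{sec:ex} shows by examples that the multiplier and the simplicity of the solutions are both needed. The facts we use from the geometry of numbers are stated in the Appendix.

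\section{Height bounds for interpolation and division}\label{sec:interp}

\subsection{Notation and preliminaries}

\begin{itemize}
\item Absolute values $|\cdot|_v$ on a number field $K$, or on $\Qb$, extend the usual or the $p$-adic absolute values of $\QQ$. A place $v$ of $K$ has weight $w_v:=[K_v:\QQ_v]/[K:\QQ]$. Thus $\sum_{v\mid\infty}w_v=1$, and $\sum_vw_v\log|u|_v=0$ for $u\in K^*$.
\item For a nonzero vector $y$ over $K$, we set $|y|_v:=\max_i|y_i|_v$ and $\hh(y):=\sum_vw_v\log|y|_v$. This \emph{Weil height} is invariant under scaling.
\item An affine point $\xi$ is identified with the vector $(\xi_0,\dots,\xi_n)$, where $\xi_0=1$. Forms are evaluated at this vector.
\item $\varrho(K):=\log|\mathrm{disc}(K)|/[K:\QQ]$ is the logarithm of the root discriminant.
\item For a real number $T>0$, we write $T_v:=T$ if $v$ is archimedean, and $T_v:=1$ otherwise.
\item For a polynomial $P$, $\|P\|_v$ is the sum of the absolute values of its coefficients if $v$ is archimedean, and their maximum otherwise. These norms are submultiplicative, and $|P(\xi)|_v\le\|P\|_v|\xi|_v^{\deg P}$. For an integer polynomial, $\|P\|$ is the archimedean norm.
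\end{itemize}

In this section, $H_1,\dots,H_n\in\ZZ[x_0,\dots,x_n]$ are forms of degree $d$, and
\[
J:=\det(\partial_jH_a)_{1\le a,j\le n},\qquad\delta:=n(d-1),\qquad A:=\big(d\max_{1\le a\le n}\|H_a\|\big)^n .
\]
We assume that $V\subset\Qb^n$ is a Galois-stable set of $D\ge1$ common zeros of these forms at which $J\ne0$. Nothing is assumed about their other zeros. We also fix an integer form $H_0$ of degree $d_0\ge d$, possibly zero, which vanishes on $V$.

Let $R:=\Qb[x_0,\dots,x_n]$. A \emph{syzygy of degree $m$} is a vector $z\in R^{n+1}$ with $\sum_{a=0}^nz_aH_a=0$, where $z_0$ is a form of degree $m$ and the other entries are forms of degree $m+d_0-d$. Let $\cT\subset R^{n+1}$ be the module generated by the trivial syzygies $H_c\ee_a-H_a\ee_c$. The $0$-th entry of any element of $\cT$ vanishes on $V$.

The goal of the section is the following result. With $H_0=0$ it interpolates prescribed values by a small integer polynomial. With $\alpha=1$ and $k=0$ it writes a multiple of $H_0$ as a small combination of $H_1,\dots,H_n$.

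\begin{proposition}\label{prop:lift}
Let $k\ge0$ be an integer and let $T\ge1$. Let $\alpha\colon V\to\Qb$ be a Galois-equivariant map such that $|\alpha(\xi)|_v\le T_v|\xi|_v^k$ for all $\xi$ and $v$. Then there is a syzygy $z$ of degree $k+\delta$, with integer coefficients, such that
\[
z_0(\xi)=\alpha(\xi)J(\xi)\quad(\xi\in V),\qquad\|z_a\|\le\big(DTAd_0+(n+1)N\big)\Gamma\quad(0\le a\le n),
\]
where $N:=(k+\delta+d_0+1)^n$ and $\Gamma:=\max_{0\le a\le n}\|H_a\|$.
\end{proposition}

\subsection{The syzygy attached to a simple solution}

Fix $\xi\in V$ and a basis $y_1,\dots,y_n$ of the linear forms vanishing at $\xi$. Write
\[
H_a=\sum_{j=1}^n\beta_{aj}\,y_j\qquad(0\le a\le n)
\]
with forms $\beta_{aj}$ of degree one less than $H_a$. Let $z(\beta)_a$ be $(-1)^a$ times the minor of $\beta$ obtained by deleting row $a$. By Cramer's rule, $z(\beta)$ is a syzygy of degree $\delta$. The next lemma is a version, for the whole vector of minors, of the classical invariance of transition determinants \cite{Wie}.

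\begin{lemma}\label{lem:canonical}
The class of $z(\beta)$ modulo $\cT$ does not depend on $\beta$, and a change of the basis $y$ multiplies it by a nonzero constant. It is annihilated by $y_1,\dots,y_n$. In particular, $z(\beta)_0$ vanishes on $V\setminus\{\xi\}$.
\end{lemma}

\begin{proof}
Let $\partial$ be the Koszul differential on $\bigwedge R^n$ defined by $y$. The rows of $\beta$ satisfy $\partial\beta_a=H_a$. We identify $\bigwedge^nR^n$ with $R$.

Take $t$ consecutive rows and $\omega\in\bigwedge^{n+2-t}R^n$. Denote by $\beta_{\hat a}$ (resp.\ $\beta_{\hat a\hat c}$) the wedge product of these rows with row $a$ (resp.\ rows $a$ and $c$) omitted. Since $\omega\wedge\beta_{\hat a}\in\bigwedge^{n+1}R^n=0$, we have $\partial\omega\wedge\beta_{\hat a}=\pm\,\omega\wedge\partial\beta_{\hat a}$, with a sign independent of $a$. Expanding $\partial\beta_{\hat a}$ gives
\begin{equation}\label{eq:koszul}
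\sum_a(-1)^a(\partial\omega\wedge\beta_{\hat a})\,\ee_a=\pm\sum_{a<c}(-1)^{a+c}(\omega\wedge\beta_{\hat a\hat c})\,(H_c\ee_a-H_a\ee_c)\ \in\ \cT .
\end{equation}

We can pass between two choices of $\beta$ one row at a time, and up to renumbering we may assume that row $0$ is the one that changes. As $y$ is a regular sequence, it changes by $\partial\omega$ for some $\omega\in\bigwedge^2R^n$. Then $z(\beta)$ changes by the left-hand side of \eqref{eq:koszul} for the rows $1,\dots,n$. A change of the basis $y$ multiplies $\beta$ on the right by an invertible constant matrix, and hence multiplies $z(\beta)$ by its determinant.

Applying \eqref{eq:koszul} to all $n+1$ rows, with $\omega$ the $j$-th basis vector of $R^n$, we get $y_jz(\beta)\in\cT$. The last claim follows, because at any other point of $V$ some $y_j$ is nonzero.
\end{proof}

We now adapt the choice of $y$ and $\beta$ to a given absolute value.

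\begin{lemma}\label{lem:local}
There is a unique scalar multiple $Z_\xi$ of the class of $z(\beta)$ whose $0$-th entry takes the value $J(\xi)$ at $\xi$. For every $v$, the class $Z_\xi$ contains a syzygy $z^{\xi,v}$ of degree $\delta$, with coefficients in $\QQ(\xi)$, such that
\[
\|z^{\xi,v}_0\|_v\le A_v\qquad\text{and}\qquad\|z^{\xi,v}_a\|_v\le(Ad_0\Gamma)_v\quad(0\le a\le n).
\]
\end{lemma}

\begin{proof}
Choose $i$ with $|\xi_i|_v=|\xi|_v\ge1$. Put $\eta_j:=\xi_j/\xi_i$, so that $|\eta_j|_v\le1$, and take the basis $y_j:=x_j-\eta_jx_i$, for $j\ne i$.

In each monomial of $H_a$, replace the factors $x_j$ by $\eta_jx_i$, one at a time. Each replacement subtracts some $y_j$ multiplied by a monomial and by a product of $\eta$'s. At the end nothing is left, as $H_a(\eta)=0$. This defines a matrix $\beta$ over $\QQ(\xi)$. If $v$ is finite, its coefficients are $v$-integral. If $v$ is archimedean, then $\sum_j\|\beta_{aj}\|_v\le d\|H_a\|$ for $a\ge1$, and $\sum_j\|\beta_{0j}\|_v\le d_0\|H_0\|$. The norm of a determinant is at most the product of these row sums. So $z(\beta)$ satisfies the stated bounds.

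Differentiation gives $\beta_{aj}(\xi)=\partial_jH_a(\xi)$. Hence $z(\beta)_0(\xi)$ is the minor obtained by deleting column $i$ from the $n\times(n+1)$ Jacobian matrix of $H_1,\dots,H_n$ at $\xi$. By Euler's identity, $\xi$ spans the kernel of this matrix, so its signed maximal minors are proportional to $\xi$. Therefore $z(\beta)_0(\xi)=\pm\xi_iJ(\xi)\neq0$, and we take $z^{\xi,v}:=\pm z(\beta)/\xi_i$.
\end{proof}

\subsection{From local bounds to integer polynomials}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Consider the class
\[
Z:=\sum_{\xi\in V}\alpha(\xi)\,x_0^k\,Z_\xi .
\]
By uniqueness, Galois conjugation permutes the $Z_\xi$ as it permutes the points. So $Z$ is Galois-invariant.

Fix $v$, and for each $\xi$ let $i=i(\xi)$ be such that $|\xi_i|_v=|\xi|_v$. The linear form $x_0-x_i/\xi_i$ vanishes at $\xi$, so it annihilates $Z_\xi$ by Lemma~\ref{lem:canonical}. Thus $Z$ is represented by
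\[
z^v:=\sum_{\xi\in V}\frac{\alpha(\xi)}{\xi_i^k}\,x_i^k\,z^{\xi,v},\qquad\text{and}\qquad\|z^v_a\|_v\le(DTAd_0\Gamma)_v .
\]

Let $\Lambda$ be the lattice of all vectors of integer forms having the degrees of a syzygy of degree $k+\delta$. Its rank is at most $(n+1)N$. The corresponding graded piece of $\cT$ has a basis $t_1,\dots,t_\nu\in\Lambda$ made of trivial syzygies multiplied by monomials. Each entry of each $t_j$ has norm at most $\Gamma$.

The group $\Lambda/(\Lambda\cap\cT)$ is free, and we fix a basis of it. The coordinates of $Z$ in this basis are rational, by Galois invariance. They are integer linear combinations of the coefficients of any representative of $Z$. Using $z^v$ with $v\mid p$, we see that they are $p$-integral for every prime $p$. So they are integers, and $Z$ has a representative $z'\in\Lambda$.

Finally, let $v$ be given by the inclusion $\Qb\subset\CC$. Taking real parts in $z^v-z'\in\cT$, we get $\operatorname{Re}z^v=z'+\sum_j\theta_jt_j$ with $\theta_j\in\RR$. Then $z:=z'+\sum_j\lfloor\theta_j\rfloor t_j$ is an integer representative of $Z$. Each entry of $z-\operatorname{Re}z^v$ has norm at most $(n+1)N\Gamma$. The values of $z_0$ on $V$ are given by Lemmas~\ref{lem:canonical} and~\ref{lem:local}.
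\end{proof}

\subsection{Bounds on the discriminant}

The same local syzygies give a homogeneous form of the classical fact that the different divides the Jacobian.

\begin{lemma}\label{lem:disc}
For $\xi\in V$ we have $\varrho(\QQ(\xi))\le\delta\hh(\xi)+\log A$.
\end{lemma}

\begin{proof}
Let $v\mid p$ be a finite place of $K=\QQ(\xi)$, and let $\mathfrak d_v\in K_v$ generate the different of $K_v=\QQ_p(\xi)$ over $\QQ_p$. The form $E:=z_0^{\xi,v}$ has degree $\delta$ and integral coefficients in $K_v$. So the form $\operatorname{Tr}_{K_v/\QQ_p}(E/\mathfrak d_v)$ has coefficients in $\ZZ_p$.

Each conjugate of $E$ vanishes on $V$, except at the corresponding conjugate of $\xi$, and these conjugates are distinct. The value of the trace at $\xi$ is therefore $J(\xi)/\mathfrak d_v$. It follows that
\[
|J(\xi)|_v\le|\mathfrak d_v|_v\,|\xi|_v^\delta .
\]
At an archimedean place, Lemma~\ref{lem:local} gives $|J(\xi)|_v\le A|\xi|_v^\delta$. Since $\sum_{v\nmid\infty}w_v\log|\mathfrak d_v|_v=-\varrho(K)$, the product formula for $J(\xi)$ yields $0\le-\varrho(K)+\delta\hh(\xi)+\log A$.
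\end{proof}

\section{SoS representations of small height in a number field}\label{sec:field}

In this section $K$ is a number field of degree $\mu$, and $\varrho:=\varrho(K)$.

\begin{proposition}\label{prop:field}
Let $\gamma_0,\dots,\gamma_r\in K$ and $\kappa\ge\hh(1,\gamma_0,\dots,\gamma_r)$. Assume that at every real place where $\gamma_0<0$, at least one of $\gamma_1,\dots,\gamma_r$ is negative. Then there exist $b\in K^4$ and $c\in K^r$ such that $\gamma_0=\sum_jb_j^2+\sum_ic_i^2\gamma_i$ and
\[
\hh(1,b,c)\le\tfrac{19}2\,\varrho+(7r+10)\,\kappa+\cO\big(\log(2\mu(r+1))\big).
\]
\end{proposition}

\subsection{The case without inequalities}

The following lemma is Cassels' descent \cite{Cas}, followed by a reflection as in Masser \cite{Mas}.

\begin{lemma}\label{lem:four}
Let $u\in K^*$ be positive at every real place. Then $u=b_1^2+\dots+b_4^2$ for some $b\in K^4$ with $\hh(1,b)\le\frac52\varrho+3\hh(1,u)+14$.
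\end{lemma}

\begin{proof}
Let $\varphi(x):=x_1^2+\dots+x_4^2-ux_0^2$, with bilinear form $\langle\cdot,\cdot\rangle$, and set $U:=\hh(1,u)$. If $\varphi(x)=0$, then for every $y\in K^5$ the vector
\[
x':=\varphi(y)\,x-2\langle x,y\rangle\,y
\]
satisfies $\varphi(x')=0$. It does not change when a multiple of $x$ is added to $y$. Hence
\begin{equation}\label{eq:reflect}
|x'|_v\le15_v\,|(1,u)|_v\,|y-tx|_v^2\,|x|_v\qquad\text{for every }t\in K_v .
\end{equation}

By Siegel's theorem \cite{Sie}, a totally positive element of a number field is a sum of four squares. So $\varphi$ has a nontrivial zero in $K^5$. By Northcott's theorem we can choose one, $x$, of least height. We scale it so that one coordinate is $1$, and then $|x|_v\ge1$ for all $v$. We claim that
\begin{equation}\label{eq:small}
\hh(x)<\tfrac52\varrho+2U+10 .
\end{equation}

Suppose not. For each $v$ choose $i=i(v)$ with $|x_i|_v=|x|_v$, and put $\eta:=2^{-2-U/2}$. As $\hh(x)-2+4\log\eta\ge\frac52\varrho$, Lemma~\ref{lem:mink} provides a nonzero $y\in K^5$ such that, for all $v$,
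\[
|y_i|_v\le(1/4)_v\,|x|_v,\qquad\Big|y_j-\frac{y_i}{x_i}x_j\Big|_v\le\eta_v\quad(j\ne i).
\]
These inequalities imply $|y|_v\le(1/2)_v|x|_v$, so $\hh(y)<\hh(x)$. Hence $y$ is not proportional to $x$, and $\varphi(y)\ne0$ by minimality. Therefore $x'\ne0$. Now \eqref{eq:reflect} with $t=y_i/x_i$ gives
\[
\hh(x')\le\hh(x)+\log15+U+2\log\eta<\hh(x),
\]
a contradiction. This proves \eqref{eq:small}.

If $x_0\ne0$, we take $b_j:=x_j/x_0$. Otherwise, choose $j$ with $x_j\ne0$ and put $y:=\ee_0+\ee_j$. Then $x_0'=-2x_j\ne0$, and $\hh(x')\le\hh(x)+U+4$ by \eqref{eq:reflect}. We use $x'$ in place of $x$.
\end{proof}

\subsection{Extension to several inequalities}

As in \cite{Par,BKM}, we subtract multiples of the constraints in order to reach an element that is positive at all real places.

\begin{proof}[Proof of Proposition~\ref{prop:field}]
If $\gamma_0=0$, take $b=0$ and $c=0$. Otherwise define, for every place $v$,
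\[
\theta_v:=\prod_{0\le i\le r,\ \gamma_i\ne0}\frac{|(1,\gamma_0,\dots,\gamma_r)|_v}{|\gamma_i|_v} .
\]
All the factors are at least $1$. Hence $\theta_v^{-1}\le|\gamma_i/\gamma_0|_v\le\theta_v$ whenever $\gamma_i\ne0$, and the product formula gives $\sum_{v\mid\infty}w_v\log\theta_v\le(r+1)\kappa$. For $v\mid\infty$ put $\epsilon_v:=(2(r+1)\theta_v)^{-1/2}$, and set
\[
L:=\sum_{v\mid\infty}w_v\log(1/\epsilon_v),\qquad\text{so that}\qquad2L\le(r+1)\kappa+\log(2r+2).
\]

At each real place $v$ with $\gamma_0<0$, select one index $i\ge1$ with $\gamma_i<0$, and put $t_{i,v}:=2/\epsilon_v$. For all other pairs $(i,v)$ with $v\mid\infty$, put $t_{i,v}:=0$. Let $\nu:=\lceil\mu\,2^{\varrho+L}\rceil$. Lemma~\ref{lem:approx}, with radii $\nu\epsilon_v$ and targets $\nu t_{i,v}$, gives $c_1,\dots,c_r\in K$ such that the $\nu c_i$ are algebraic integers and
\[
|c_i-t_{i,v}|_v\le\epsilon_v\qquad\text{for all }v\mid\infty .
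\]

If $t_{i,v}=0$, then $|c_i^2\gamma_i|_v\le|\gamma_0|_v/(2r+2)$. If $t_{i,v}\ne0$, then $|c_i|_v\ge1/\epsilon_v$, so $-c_i^2\gamma_i\ge2|\gamma_0|_v$ at $v$. Consequently
\[
u:=\gamma_0-\sum_{i=1}^rc_i^2\gamma_i
\]
is nonzero and positive at every real place.

We have $|c_i|_v\le3/\epsilon_v$ at the archimedean places, and $|c_i|_v\le|1/\nu|_v$ at the others. Thus
\[
\chi:=\hh(1,c)\le\log\nu+L+\log3\le\varrho+(r+1)\kappa+\log(12\mu(r+1)).
\]
Moreover, $\hh(1,u)\le2\chi+\kappa+\log(r+1)$. Applying Lemma~\ref{lem:four} to $u$, we obtain $b$ with
\[
\hh(1,b,c)\le\chi+\hh(1,b)\le\tfrac52\varrho+7\chi+3\kappa+3\log(r+1)+14 ,
\]
which gives the stated bound.
\end{proof}

\section{SoS representation for $f$ nonnegative on $S$}\label{sec:main}

\subsection{The case of arbitrary equations}\label{subs:general}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Evaluating \eqref{eq:A} on $S$ proves one implication. Conversely, let $f\ge0$ on $S$. If $V$ is empty, we take all polynomials equal to zero. So assume $D:=|V|\ge1$. The input polynomials have norm at most $M:=2^\tau(d+1)^n$.

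\smallskip\noindent\emph{Reduction to $n$ equations.}
Consider combinations $H_a:=\sum_jt_{aj}h_j$, for $1\le a\le n$, with Jacobian determinant $J$. Since the points of $V$ are simple, $\prod_{\xi\in V}J(\xi)$ is a nonzero polynomial in the $t_{aj}$, of degree at most $D$ in each of them. We choose $t_{aj}\in\{0,\dots,D\}$ at which it does not vanish, and homogenize the $H_a$ in degree $d$. We are then in the setting of Section~\ref{sec:interp}, with
\[
\log A\le n\log(dsDM)=\cO(n\lambda).
\]

\smallskip\noindent\emph{Solution at each point.}
Take one point $\xi$ in each Galois orbit of $V$, and let $K=\QQ(\xi)$. The real places of $K$ correspond to the real points of the orbit. So Proposition~\ref{prop:field} applies to $\gamma_0=f(\xi)$ and $\gamma_i=g_i(\xi)$, with $\kappa=d\hh(\xi)+\log M$. Let $\omega=(1,b,c)$ be the resulting vector. By Lemma~\ref{lem:disc},
\[
\hh(\omega)+\tfrac12\varrho(K)\le k_0\hh(\xi)+\log T,
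\]
where $k_0$ and $T$ do not depend on $\xi$:
\begin{align*}
k_0&:=10\delta+(7r+10)d,\\
\log T&:=10\log A+(7r+10)\log M+\cO\big(\log(2D(r+1))\big)=\cO((n+r)\lambda).
\end{align*}
Lemma~\ref{lem:mink} in dimension one now gives $t\in K^*$ with $|t|_v\le T_v|\xi|_v^{k_0}/|\omega|_v$ for all $v$. We extend $\xi\mapsto t\omega$ to $V$ by Galois conjugation. Each of the $r+5$ coordinates of this map satisfies the hypothesis of Proposition~\ref{prop:lift}, with $k=k_0$.

\smallskip\noindent\emph{Interpolation.}
Apply Proposition~\ref{prop:lift} to each coordinate, with $H_0=0$ and $d_0=d$, and set $x_0=1$. We obtain $\tilde q,\tilde b_j,\tilde c_i\in\ZZrng$ of degree at most $k_0+\delta$, whose vector of values at $\xi$ is $J(\xi)\,t\,\omega$. Their norms are $2^{\cO((n+r)\lambda)}$, since $\log N=\cO(n\log((n+r)d))=\cO((n+r)\lambda)$. The polynomial $\tilde q$ has no zero in $V$, and
\[
G:=\tilde q^{\,2}f-\sum_{j=1}^4\tilde b_j^2-\sum_{i=1}^r\tilde c_i^2g_i
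\]
vanishes on $V$ and has norm $2^{\cO((n+r)\lambda)}$.

\smallskip\noindent\emph{Division.}
Apply Proposition~\ref{prop:lift} once more, with $\alpha=1$, $k=0$, $T=1$, and with $H_0$ the homogenization of $G$ in degree $d_0=2(k_0+\delta)+d$. Setting $x_0=1$, we get
\[
z_0G=-\sum_{a=1}^nz_aH_a ,
\]
where $z_0=J$ on $V$, $\deg z_0\le\delta$, $\deg z_a\le2k_0+3\delta$, and all norms are $2^{\cO((n+r)\lambda)}$. Multiplying by $z_0$ gives \eqref{eq:A} with
\[
q:=z_0\tilde q,\qquad b_j:=z_0\tilde b_j,\qquad c_i:=z_0\tilde c_i,\qquad p_j:=-z_0\sum_{a=1}^nt_{aj}z_a .
\]
The degree bounds follow from $k_0+2\delta=12\delta+(7r+10)d\le e$.
\end{proof}

\subsection{The case without solutions at infinity}

\begin{lemma}\label{lem:cong}
Let $Q_0,\dots,Q_n\in\ZZ[x_0,\dots,x_n]$ be forms of degree $k$ with $Q_i\equiv x_i^k$ modulo a prime $\ell$. Then they have no common zero in $\PP^n(\CC)$.
\end{lemma}

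\begin{proof}
Otherwise they have a common zero $\zeta\in\Qb^{n+1}\setminus\{0\}$. Take $v\mid\ell$ and an index $i$ with $|\zeta_i|_v=|\zeta|_v$. Then $|Q_i(\zeta)-\zeta_i^k|_v<|\zeta_i^k|_v$, so $Q_i(\zeta)\ne0$.
\end{proof}

Theorem~\ref{thm:B} is the case $d_j=\deg h_j$ of the next statement.

\begin{theorem}\label{thm:proj}
Let $I$ be radical and zero-dimensional. Assume that the homogenizations of the $h_j$ in some degrees $d_j$, with $\deg h_j\le d_j\le d$, have no common projective zero with $x_0=0$. Then the conclusion of Theorem~\ref{thm:B} holds, with
\[
\deg a_i\le nd,\qquad\deg b_i,\ \deg c_i\le e,\qquad\deg p_j\le2k+\max\{\deg f,0\}-d_j .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cong}, conditions \eqref{eq:cong} and \eqref{eq:B} imply that $f\ge0$ on $S$.

Conversely, start from \eqref{eq:A}, and homogenize $q$ in degree $k-nd\ge e+d$. This form and the homogenized $h_j$ have no common zero in $\PP^n(\CC)$. By Macaulay's bound \cite{Laz}, forms of degrees $e_0\ge e_1\ge\cdots$ with no common zero generate all forms of degree at least $e_0+\dots+e_n-n$. So our forms generate all forms of degree $k$ over $\QQ$.

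In other words, their Macaulay matrix in degree $k$ has full row rank $N=\binom{k+n}n$. Its columns have $1$-norm at most $W:=\max\{\|q\|,M\}$, with $M$ as in Section~\ref{subs:general}. A nonzero maximal minor thus has absolute value at most $W^N$, and at most $N\log W$ prime factors. So one of the first $\lfloor N\log W\rfloor+1$ primes, say $\ell$, does not divide it, and
\[
\log\ell=\cO(\log N+\log\log W)=\cO((n+r)\lambda).
\]

The Macaulay matrix is still surjective modulo $\ell$. Hence there are $a_i,u_{ij}\in\ZZrng$, with coefficients in $[0,\ell)$, $\deg a_i\le nd$ and $\deg u_{ij}\le k-d_j$, such that the polynomials
\[
Q_i:=a_i\,q+\sum_{j=1}^su_{ij}\,h_j\qquad(0\le i\le n)
\]
satisfy \eqref{eq:cong}. We have $Q_i^2-a_i^2q^2=(Q_i+a_iq)\sum_ju_{ij}h_j$. So multiplying \eqref{eq:A} by $\sum_ia_i^2$ gives \eqref{eq:B}, with $p_j$ replaced by
\[
p_j\sum_{i=0}^na_i^2+f\sum_{i=0}^n(Q_i+a_iq)\,u_{ij} .
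\]
The degree and height bounds can be read off these formulas.
\end{proof}

\subsection{Extension to nonnegative forms}\label{subs:forms}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We first choose $\Theta$ so that every common projective zero of the $m_{ij}$ with $\nabla F\ne0$ is simple and has $x_0\ne0$.

Let $\Theta$ vary in the space $\mathrm{Sym}$ of complex symmetric matrices. For $0\le i,l\le n$, consider
\[
X_{il}:=\{\,(x,u,\Theta)\colon x_l=1,\ u\,\partial_iF(x)=1,\ m_{ij}=0\text{ for all }j\ne i\,\}.
\]
For $x\ne0$ the map $\Theta\mapsto\Theta x$ is onto. So the $n$ equations $m_{ij}=0$ are independent linear conditions on $\Theta$. Thus $X_{il}$, if not empty, is a vector bundle over an open subset of $\CC^n$, and it has the same dimension as $\mathrm{Sym}$.

Let $\Delta$ be the Jacobian determinant of these $n$ equations with respect to the $x_j$, $j\ne l$. Its zeros on $X_{il}$ are the critical points of the projection to $\mathrm{Sym}$. By Sard's theorem and a dimension count, the image of $X_{il}\cap\{x_0\Delta=0\}$ is not Zariski dense. By B\'ezout's inequality, its closure has degree at most $d(d+1)^n(nd+1)$, so it lies in a hypersurface of at most this degree \cite{Hei}.

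All the bad matrices therefore lie in a hypersurface of degree at most $E:=(n+1)^2d(d+1)^n(nd+1)$. We can avoid it with integer off-diagonal entries in $[0,E]$ and integer diagonal entries in $[nE+1,nE+E+1]$. Such a $\Theta$ is strictly diagonally dominant, hence positive definite, and its height is $\cO(n\log d)$.

The minimum of $F$ on the ellipsoid $x^t\Theta x=1$ is attained at a common zero of the $m_{ij}$, and $F=0$ wherever $\nabla F=0$. Together with Lemma~\ref{lem:cong}, this shows that the two identities imply nonnegativity and positive definiteness respectively.

For the converses, set $x_0=1$ and use the $m_{ij}$ as equations, so that $\lambda=\cO(\tau+n\log d)$. For the first identity, apply Theorem~\ref{thm:A} with $f=F$ and $r=0$, and homogenize in degree $2e+d$. If $F$ is nonsingular, all the solutions are simple and none lies at infinity. For the second identity, apply Theorem~\ref{thm:proj} with $f=-1$, $g_1=-F$ and all $d_j=d$, and homogenize in degree $2k$. Since $d$ is even, homogenization preserves the squares in both cases.
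\end{proof}

\section{Examples}\label{sec:ex}

In both examples $B:=2^\tau$, and the equations have no solution at infinity. We use the fact that a polynomial of any degree, with coefficients bounded by $2^H$, is bounded by $2^{H+n}$ on the polydisc of radius $1/2$.

The first example adapts the familiar repeated-squaring construction, as in \cite{OD}. We include it for comparison with Theorem~\ref{thm:B}.

\begin{example}\label{ex:classical}
Let $d\ge3$ be odd and, with $x_0=1$, set
\[
h_j:=x_j^d+Bx_j-x_{j-1}^d\quad(1\le j\le n),\qquad g_1:=-x_n^d .
\]
The solutions are algebraic integers, and at each of them the Jacobian $\prod_j(dx_j^{d-1}+B)$ is congruent to $B^n$ modulo $d$. It is therefore nonzero, and $I$ is radical. There is exactly one real solution $\xi$, and $0<\xi_j\le\xi_{j-1}^d/B$. So $S$ is empty, and $-B^{-d^n}\le g_1(\xi)<0$.

A Krivine--Stengle or Putinar certificate of emptiness reads $-1=\sigma_0+\sigma_1g_1+\sum_jp_jh_j$, where $\sigma_0$ and $\sigma_1$ are SoS. It forces $\sigma_1(\xi)\ge B^{d^n}$. Whatever its degree, $\sigma_1$ then has a coefficient of absolute value at least $2^{\tau d^n-n}$. Theorem~\ref{thm:B} certifies the same fact with heights $\cO(n\tau+n^2\log d)$.
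\end{example}

The second example shows that, at a multiple solution, no multiplier can help.

\begin{example}\label{ex:multiple}
Let $\tau\ge5$ and set
\[
h_1:=x_n^d,\qquad h_j:=x_j^d+x_j-x_{j-1}^d\quad(2\le j\le n),\qquad f:=1-Bx_1 .
\]
The origin is the only solution, and $f(0)=1$. Suppose that $\sigma f=\sigma_0+\sum_jp_jh_j$, where $\sigma$ and $\sigma_0$ are nonnegative on $\RR^n$, $\sigma(0)\ne0$, and $\sigma,p_1\in\ZZrng$ have height at most $H$. We show that
\[
H\ge c\,(\tau-3)\,d^n-n
\]
for an absolute constant $c>0$.

For complex $t$ with $|t|\le1/4$, put $\gamma_1(t):=t$. For $j\ge2$, let $\gamma_j(t)$ be the root of $y^d+y=\gamma_{j-1}(t)^d$ in the disc $|y|<1/2$. By Rouch\'e's theorem and induction, this root is unique and simple, and $|\gamma_j|\le2|\gamma_{j-1}|^d\le1/4$. So the curve $\gamma$ is holomorphic, and real for real $t$. Along it, $h_2,\dots,h_n$ vanish and $|h_1|\le(2|t|)^{d^n}$.

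The function $\psi:=\sigma\circ\gamma$ satisfies $\psi(0)\ge1$ and $|\psi|\le2^{H+n}$. On the segment $[2/B,4/B]$ we have $f\circ\gamma\le-1$, so there
\[
0\le\psi\le|(p_1h_1)\circ\gamma|\le2^{H+n}(8/B)^{d^n}.
\]
Let $c$ be the harmonic measure of this segment, seen from $0$, in the disc $|t|<8/B$ slit along it. By scaling, $c$ is an absolute constant. The two-constants theorem gives $0\le\log\psi(0)\le H+n-c(\tau-3)d^n$, as claimed.
\end{example}

\appendix
\section{Appendix: Bounds from the geometry of numbers}

Let $K$ be a number field of degree $\mu$ with $r_2$ complex places, and let $\varrho=\varrho(K)$.

\subsection{Small nonzero vectors}

The following is Minkowski's convex body theorem over $K$; see \cite[App.~C.2]{BG}.

\begin{lemma}\label{lem:mink}
For each place $v$, let $L_v$ be an $m\times m$ matrix over $K_v$ of determinant $\pm1$, and let $\rho_{v,1},\dots,\rho_{v,m}>0$. Assume that $L_v$ is integral and $\rho_{v,j}\in|K_v^*|_v$ when $v$ is finite, and that all but finitely many $\rho_{v,j}$ equal $1$. If
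\[
\sum_vw_v\sum_{j=1}^m\log\rho_{v,j}\ge\frac m2\,\varrho,
\]
then there is a nonzero $y\in K^m$ with $|(L_vy)_j|_v\le\rho_{v,j}$ for all $v$ and $j$.
\end{lemma}

\begin{proof}
The conditions at the finite places define a lattice in $(K\otimes\RR)^m$ of covolume
\[
\big(2^{-r_2}|\mathrm{disc}(K)|^{1/2}\big)^m\prod_{v\nmid\infty}\prod_j\rho_{v,j}^{-\mu w_v}.
\]
The other conditions define a compact symmetric convex body of volume
\[
\big(2^{\mu-2r_2}\pi^{r_2}\big)^m\prod_{v\mid\infty}\prod_j\rho_{v,j}^{\mu w_v}.
\]
By the hypothesis, the ratio of the volume to the covolume is at least $2^{\mu m}(\pi/2)^{r_2m}\ge2^{\mu m}$.
\end{proof}

\subsection{Approximation by algebraic integers}

We use Banaszczyk's transference theorem \cite{Ban}: for a Euclidean lattice of rank $\mu$, the covering radius multiplied by the length of a shortest nonzero dual vector is at most $\mu/2$.

\begin{lemma}\label{lem:approx}
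For each $v\mid\infty$, let $\rho_v>0$ and $t_v\in K_v$. If $\sum_{v\mid\infty}w_v\log\rho_v\ge\varrho+\log\mu$, then there is an algebraic integer $c\in K$ with $|c-t_v|_v\le\rho_v$ for all $v\mid\infty$.
\end{lemma}

\begin{proof}
Give $K\otimes\RR$ the squared norm $\sum_\iota|y_\iota|^2/\rho_\iota^2$, where $\iota$ runs over the $\mu$ embeddings of $K$ in $\CC$, and $\rho_\iota$ is the radius at the corresponding place. The lattice dual to the ring of integers consists of the vectors $(\rho_\iota^2\,\overline{\iota(u)})_\iota$, with $u$ in the inverse different. For such a $u\ne0$ we have $|N_{K/\QQ}(u)|\ge|\mathrm{disc}(K)|^{-1}$. By the inequality of arithmetic and geometric means, the squared length of the dual vector is
\[
\sum_\iota\rho_\iota^2|\iota(u)|^2\ge\mu\Big(|N_{K/\QQ}(u)|\prod_\iota\rho_\iota\Big)^{2/\mu}\ge\mu^3 .
\]
The covering radius of the ring of integers is therefore less than $1$, which proves the lemma.
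\end{proof}

\end{document}
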